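# Mott Gap in Degenerate Hubbard Models: Proof of Linear Scaling in Finite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled Hubbard model with orbital degeneracy $N$ is studied on lattices of finite coordination, with no assumption about magnetic order. We prove that the Mott gap becomes comparable to the Coulomb interaction $U$ on the scale $U\sim NW$, where $W$ is the band width, and not on the conjectured scale $\sqrt N\,W$. For arbitrary hopping matrices we obtain an explicit gap above a threshold linear in $N$. For $W\ll U\ll NW$ the gap is a vanishing fraction of $U$ on a broad class of lattices, including fcc. We also show that a quantum rotor problem gives the exact large-$N$ energy, with an error bound uniform in the volume. For $\pi$-flux lattices in $d\ge2$ this yields a sharp transition at a finite value of $U/N$ as $N\to\infty$.

PACS: 71.10.Fd, 71.30.+h, 71.20.Tx

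---

The fullerides A$_3$C$_{60}$ (A = K, Rb) conduct, although their on-site repulsion $U$ is estimated at 1.5–2.5 times the band width $W$. Gunnarsson, Koch and Martin (GKM) [1] attributed this to the orbital degeneracy $N$. By following an extra electron through a Néel state, they estimated the gap at half filling as $E_g\approx U-\sqrt N\,W$. They conjectured that the Mott transition lies at $U/W\sim\sqrt N$, and their numerical results for $N\le3$ agreed. To our knowledge, the true dependence on $N$ has not been established for any infinite lattice of finite coordination. We address that question here.

We first prove that there is a gap above a threshold linear in $N$, for any lattice and any interorbital hopping [Eq. (9)]. We then reduce the ground-state energy to a rotor problem, with an error of order $\sqrt{N\ln N}$ per site when $U\lesssim NW$ [Eq. (13)]. Next we show that the gap is a vanishing fraction of $U$ throughout $W\ll U\ll NW$ [Eq. (21)], which excludes the $\sqrt N$ law for the gap. Finally, for $\pi$-flux lattices, we show that a gap of order $N$ is absent below a nonzero value of $U/N$ [Eq. (28)]. The physical reason is that a bond in the Néel state has only hopping fluctuations, of relative size $N^{-1/2}$, whereas in the true ground state the $N$ channels can add coherently.

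Linear scaling has been proposed before. Lu found it in the Gutzwiller approximation [2]. GKM found a crossover to it at $U=\infty$ for intraband hopping, but suspected that it was special to that model [3]. In infinite dimensions and without magnetic order, Florens *et al.* [4] found that the metal survives up to $U\propto N$, while an insulating solution exists down to $U\propto\sqrt N$ (see also Ref. [5]). Florens and Georges [6] introduced the slave-rotor decoupling in finite dimensions and justified it by a modified, multichannel model. We show that it becomes exact for the Hubbard model itself, provided that all bond patterns are allowed. On the rigorous side, Grover [7] recently proved a gap for $N=1$ by counting winding charge loops, an idea used for bosons in Ref. [8]. Our Eq. (9) extends his argument to all $N$, where several lines can share a site and other electrons can hop through it. Reference [7] does not treat degeneracy or bound the gap from above.

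We consider a connected graph with $M$ sites, each having at most $z$ neighbors and $2N$ spin orbitals $\alpha$. The Hamiltonian is

$$
H=T+\frac U2\sum_i q_i^2,\qquad T=\sum_{ij}T_{ij},\qquad T_{ij}=\sum_{\alpha\alpha'}(t_{ij})_{\alpha\alpha'}\,c^\dagger_{i\alpha}c_{j\alpha'} . \tag{1}
$$

Here $q_i=n_i-N$, and $ij$ runs over ordered pairs of neighbors. The matrices $t_{ij}=t_{ji}^\dagger$ are arbitrary, with operator norm at most $t$. Up to a constant and a shift of the chemical potential, this includes the orientationally disordered model of Ref. [1]. The hopping is called intraband if every $t_{ij}$ is a multiple of the unit matrix. We put $w=2zt$, so that $W\le w$. The symbol $C$ denotes constants that depend only on $z$, unless stated otherwise.

Let $E(Q)$ be the lowest energy at total charge $Q=\sum_iq_i$, and define

$$
E_g=E(1)+E(-1)-2E(0),\qquad \Omega(\mu)=\min_Q\,[E(Q)-\mu Q]. \tag{2}
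$$

The Mott plateau is the interval of $\mu$ in which $Q=0$ gives the minimum. Its width $\Delta$ is at most $\max(E_g,0)$. We take $|\mu|\le U/2$, so that $v(q)=Uq^2/2-\mu q$ is nonnegative on the integers.

We need three elementary estimates. By a singular value decomposition, $T_{ij}=\sum_\alpha s_\alpha c^\dagger_{i\alpha}c_{j\alpha}$ in suitable bases, with $0\le s_\alpha\le t$. These terms commute. Each acts as a spin-$\frac12$ raising operator if its two orbitals hold one electron, and vanishes otherwise. The matrix elements are nonnegative, so the norms are largest when all $s_\alpha=t$ and $T_{ij}=tS^+$. The total spin is at most $N$, and at most $N-\frac12$ if $q_i+q_j\neq0$. Hence

$$
\|T_{ij}\|\le\sqrt{N(N+1)}\,t,\qquad \|T_{ij}\|\le Nt\ \text{ on states with } q_i+q_j\ne0 . \tag{3}
$$

The same argument gives $\|T_{ij}+T_{ji}\|\le2Nt$ and thus $\|T\|\le NMzt$. Applied to a row of blocks $t_{ij}$, it gives $\|\sum_jT_{ij}\|\le\rho\equiv\sqrt{N(N+1)z}\,t$ for any set of neighbors $j$.

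Second, a state with all $q_i=0$ has zero energy, so $-NMzt\le\Omega\le E(0)\le0$. Since $v(q)\ge U(q^2-1)/4$, the ground states at given $\mu$ and at $Q=0$ satisfy

$$
\frac1M\sum_i\langle q_i^2\rangle\le1+\frac{4Nzt}{U}. \tag{4}
$$

Third, we apply $c^\dagger_{i\alpha}$ to a ground state of charge $Q\le0$. The squared norms of these trial states add up to $NM-Q$, and

$$
\sum_{i\alpha}c_{i\alpha}[H,c^\dagger_{i\alpha}]=-T+U\sum_i(N-q_i)(q_i+\tfrac12)\le NMzt+\tfrac U2(NM-Q).
$$

Together with the corresponding estimate for holes, this gives

$$
E(Q\pm1)-E(Q)\le (U+w)/2\qquad\text{for }\pm Q\le0 . \tag{5}
$$

To bound the gap from below, we expand ${\rm Tr}\,Qe^{-\beta(H-\mu Q)}$ in powers of $T$. This gives an absolutely convergent sum over periodic histories $q_i(\tau)$, with complex weights. We give each site slots $m=\pm1,\dots,\pm N$. A positive slot is occupied if $q_i\ge m$, and a negative slot if $q_i\le m$. A maximal time interval during which a slot is occupied is called a segment.

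Each hop changes exactly one slot on each of two sites, and so joins two segment ends. Every history therefore decomposes uniquely into closed loops $\gamma$. We direct positive segments forward in time, negative segments backward, and hops along the motion of the electron. Then $Q$ is the sum of the temporal winding numbers $\nu(\gamma)$. As in Ref. [7],

$$
{\rm Tr}\,Qe^{-\beta(H-\mu Q)}=\sum_\gamma\nu(\gamma)Z(\gamma), \tag{6}
$$

where $Z(\gamma)$ is the total weight of the histories containing $\gamma$, and the sum includes the time integrals. Between two hops of $\gamma$, the only constraint is that its current set of slots $X$ stays occupied. If $P_X$ is the corresponding projector, the evolution is generated by $P_X(H-\mu Q)P_X$.

To estimate this operator, we take a normalized state $\phi=P_X\phi$ and call a site marked if it has a slot in $X$. The Hamiltonian of the unmarked sites is bounded below by $\Omega$, since its ground state can be completed with neutral sites at no cost. We assign each remaining bond to one of its marked ends.

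Consider a marked site $i$ with positive slots, the highest being $m$. Let $x$ be the norm of the part of $\phi$ with $q_i>m$. Since $\sum_jT_{ij}$ raises $q_i$, the bonds assigned to $i$ contribute at least $-2\rho x$. The site itself contributes at least $v(m)+Ux^2$. The sum is at least $m\,v(1)-\rho^2/U$, and the site has between 1 and $m$ slots in $X$. Negative slots are treated in the same way. If $X$ has $|X_+|$ positive and $|X_-|$ negative slots, we obtain

$$
\langle\phi|H-\mu Q|\phi\rangle\ge\Omega+a_+|X_+|+a_-|X_-|,\qquad a_\pm=\frac U2\mp\mu-\frac{\rho^2}U . \tag{7}
$$

The sum over slot numbers must be done before taking norms. We fix the sites, signs and times of the segments of a loop. At each time we use the enlarged space $\bigoplus_XP_X\mathcal H$, where $\mathcal H$ is the Fock space and the sum runs over assignments of distinct slots to the segments present. The sum over slot numbers is then a trace of a product of operators on these spaces. Between hops the evolution is block diagonal and obeys Eq. (7).

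At a hop, the slots of the uninvolved segments are unchanged. The slots of the two segments that meet are determined by $(q_i,q_j)$. Different values of $(q_i,q_j)$ give orthogonal initial states and orthogonal final states, so the enlarged hopping operator still obeys Eq. (3). If the two segments have the same sign, then $q_i+q_j\neq0$. For segments with signs $s_k$ and lengths $\tau_k$ it follows that

$$
\Big|\sum_{\rm slots}Z(\gamma)\Big|\le C'e^{-\beta\Omega}\prod_k\frac{\kappa_{s_ks_{k+1}}}{z}\,e^{-a_{s_k}\tau_k}, \tag{8}
$$

where $\kappa_{\pm\pm}=Nzt$ and $\kappa_{\pm\mp}=\sqrt{N(N+1)}\,zt$. The constant $C'$ bounds the dimension of the enlarged space and is independent of $\beta$.

Since $\sum_k\tau_k\ge\beta|\nu|$, we have $|\nu|\le\exp[\epsilon(\sum_k\tau_k-\beta)]$ whenever $\epsilon\beta\ge1$. A loop with $n$ hops is specified by a starting site and time, $n$ signs, $n$ choices of neighbor, and $n-1$ lengths. These loops therefore contribute at most a $\beta$-independent constant times $\beta e^{-\beta(\Omega+\epsilon)}\,{\rm Tr}\,\mathsf M^n$ to Eq. (6), where $\mathsf M_{ss'}=\kappa_{ss'}/(a_{s'}-\epsilon)$. For small $\epsilon>0$ the sum over $n$ converges if

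$$
a_\pm>Nzt\quad\text{and}\quad(a_+-Nzt)(a_--Nzt)>N(N+1)z^2t^2 .
$$

Loops without hops contribute $O(e^{-\beta(\Omega+a_\pm)})$. Letting $\beta\to\infty$ at fixed $M$, we find that $Q$ has zero trace on the ground space. For all but finitely many $\mu$ this space has a single charge, which must then be zero. Solving the convergence condition for $\mu$ and using continuity, we obtain, for every $N$, every graph and every choice of hopping matrices,

$$
E_g\ge\Delta\ge\sqrt{\Big[U-Nw-\frac{N(N+1)wt}{U}\Big]^2-N(N+1)w^2}\,, \tag{9}
$$

provided that the square bracket exceeds $\sqrt{N(N+1)}\,w$. For $N=1$ one has $x=0$ above, so the $1/U$ term can be dropped, and Eq. (9) becomes Grover's bound. Equations (5) and (9) show that $E_g/U\to1$ when $U/Nt\to\infty$.

To describe smaller $U$, we attach to each site an angle $\theta_i$ with angular momentum $L_i=-i\partial/\partial\theta_i$ [6]. We call a one-particle density matrix $0\le\chi\le1$ admissible if it has $N$ electrons on every site. Let $J_{ij}(\chi)$ be the corresponding expectation value of $T_{ij}$. We define $\Omega_R(\mu)$ as the lowest eigenvalue of

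$$
H_R(\chi)=\sum_iv(L_i)+\sum_{ij}J_{ij}(\chi)\,e^{i(\theta_i-\theta_j)}, \tag{10}
$$

minimized over admissible $\chi$. The $J_{ij}$ are classical bond variables, as in large-$N$ spin models [9], while the rotors remain quantum mechanical. We compare $\Omega$ and $\Omega_R$ by means of

$$
\tilde H=\sum_iv(L_i)+\sum_{ij}e^{i(\theta_i-\theta_j)}T_{ij}. \tag{11}
$$

For the lower bound on $\Omega$, assume $U\ge t$ and let $\psi$ be a ground state of $H-\mu Q$. The state $\Psi=\exp(i\sum_j\theta_jq_j)\psi$ has $\langle\tilde H\rangle=\Omega$. We decouple rotors and electrons by a measurement, in the spirit of Ref. [10], using the pointer scheme of Arthurs and Kelly [11].

On each bond we write $T_{ij}=O_a+iO_{a'}$ with Hermitian $O_a$ and $O_{a'}$. For each such operator we add to $\Psi$ a pointer $(x_a,p_a)$ in a centered Gaussian state, with $\langle x_a^2\rangle=Nt^2$ and $\langle p_a^2\rangle=1/(4Nt^2)$. We then evolve for unit time with the generator $\sum_ap_aO_a$. This leaves $\theta_i$, $L_i$ and $p_a$ unchanged, and gives $x_a(1)=x_a+\int_0^1O_a(s)\,ds$.

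The commutator of two quadratic operators is quadratic, so $\|[O_a,O_b]\|\le CNt^2$ and $\|[O_a,q_i]\|\le CNt$. Both vanish unless the two operators share a site. Integrating the equations of motion at fixed $p$, we find for $0\le s\le1$

$$
\|[O_a(s)-O_a]\Psi\|+\|[x_a(1)-O_a]\Psi\|+t\,\|[q_i(1)-q_i]\Psi\|\le Ct\sqrt N . \tag{12}
$$

We now read all pointers. Each outcome defines complex numbers $\xi_{ij}=x_a+ix_{a'}$, a conditional rotor state, and a conditional one-particle density matrix $\chi$. By Eq. (12), we may replace $T_{ij}$ by $\xi_{ij}$ in $\langle\tilde H\rangle$, and then $\xi_{ij}$ by $J_{ij}(\chi)$. Each step has a mean error of at most $Ct\sqrt N$ per bond. Thus $\Omega$ equals the average of $\langle H_R(\chi)\rangle$ over outcomes, up to $CMt\sqrt N$.

The matrix $\chi$ has $N(1+\lambda_i)$ electrons on site $i$. By Eqs. (4) and (12), the average of $|\lambda_i|$ over sites and outcomes is at most $C/\sqrt N$. Let $D$ equal $(1+|\lambda_i|)^{-1/2}$ on site $i$, and let $\Pi$ project on the sites with $\lambda_i<0$. Then $D\chi D+(1-D^2)\Pi$ is admissible, and its $J_{ij}$ differ from those of $\chi$ by at most $CNt(|\lambda_i|+|\lambda_j|)$. Hence $\Omega\ge\Omega_R-CMt\sqrt N$.

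For the upper bound, we turn the optimal $\chi$ and its rotor state $\Phi$ into a state of electrons alone. On each site we choose a basis in which every orbital has occupancy $\frac12$, namely the discrete Fourier transform of the eigenbasis of the on-site block of $\chi$. We set aside $2K$ of these orbitals as a charge reservoir, with $K=\lceil\sqrt{3N\ln N}\rceil$, and call the others active. If $K\ge N$ there is nothing to prove, since $\Omega$ and $\Omega_R$ both lie in $[-NMzt,0]$.

Dropping the hopping that involves reservoir orbitals changes $t_{ij}$ by a matrix of rank at most $4K$, and $J_{ij}$ by at most $CKt$. Let $\tilde H'$ be Eq. (11) for the active orbitals. In the product of $\Phi$ and the quasi-free state defined by $\chi$ on these orbitals, $\langle\tilde H'\rangle\le\Omega_R+CMKt$.

Let $N-K+y_i$ be the number of active electrons on site $i$. The operators $r_i=L_i-y_i$ commute with $\tilde H'$, so measuring them does not change the mean energy. At fixed $r_i$ the angular momenta are determined by the electrons, and the hopping term of $\tilde H'$ is the physical hopping between active orbitals. We now put the reservoir in an occupation eigenstate, chosen so that $q_i$ is the integer in $[y_i-K,y_i+K]$ closest to $L_i$. The required occupation depends only on $r_i$. This gives a physical state with the same hopping energy.

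If $|y_i|\le K$, then $q_i$ lies between $0$ and $L_i$, and $v(q_i)\le v(L_i)$. Otherwise $q_i$ lies between $y_i$ and $L_i$, and $v(q_i)\le v(L_i)+UN^2$. In a quasi-free state, $y_i$ is a centered sum of at most $2N$ independent Bernoulli variables. By Hoeffding's inequality, $|y_i|>K$ has probability at most $2e^{-K^2/N}\le2N^{-3}$. We conclude that for $N\ge2$, $U\ge t$ and $|\mu|\le U/2$, on every graph and for every choice of hopping matrices,

$$
-Ct\sqrt N\;\le\;\frac{\Omega(\mu)-\Omega_R(\mu)}M\;\le\;Ct\sqrt{N\ln N}+\frac{2U}N . \tag{13}
$$

For $U$ of order $Nt$, the natural scale of the energy per site is $Nt$, so Eq. (10) gives the exact large-$N$ limit.

To bound the gap from above, we consider any sequence of systems with $M\to\infty$, $U/t\to\infty$ and $U/Nt\to0$. In particular, $M$ may grow arbitrarily fast. Let $\langle\cdot\rangle_0$ refer to a half-filled Fermi sea of $T$, and let $f(\delta)$ be the fraction of one-particle levels within $\delta t$ of the Fermi level $\epsilon_F$. We assume that, for all sites and bonds and some fixed $c_0>0$,

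$$
\langle n_i\rangle_0=N,\qquad|\langle T_{ij}\rangle_0|\ge c_0Nt,\qquad\lim_{\delta\to0}\,\limsup f(\delta)=0 . \tag{14}
$$

These conditions concern only the noninteracting problem, and they allow interband hopping. They hold for uniform intraband hopping on growing fcc, bcc, simple cubic, square and triangular tori. There plane waves give a uniform density, all bonds carry the same nonzero share of the band energy in the limit, and the level sets of the dispersion have measure zero.

In Eq. (10) we use the Fermi sea and independent rotors confined to $|\theta_i|\le(U/Nt)^{1/4}$. This gives $\Omega_R(0)\le\langle T\rangle_0+CM\sqrt{UNt}$. By Eq. (4), a ground state at $\mu=0$ has $|Q|\le CM\sqrt{Nt/U}$. We remove this charge with Eq. (5) and use Eq. (13). A half-filled ground state $\psi$ then satisfies

$$
\langle T\rangle\le E(0)\le\langle T\rangle_0+\eta NMt,\qquad\eta=C\Big(\sqrt{U/Nt}+\sqrt{\ln N/N}\Big)\to0 . \tag{15}
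$$

We split $c_{i\alpha}=e_{i\alpha}+h^\dagger_{i\alpha}$, where $e$ and $h$ annihilate particles and holes relative to the Fermi sea. The local density of excitations is $n_i^*=\sum_\alpha\langle e^\dagger_{i\alpha}e_{i\alpha}+h^\dagger_{i\alpha}h_{i\alpha}\rangle/2N$. An excitation in the level $\epsilon_k$ adds $|\epsilon_k-\epsilon_F|$ to $\langle T\rangle$. Separating the levels near $\epsilon_F$ from the rest, we get

$$
\frac1M\sum_in_i^*\le\min_\delta\Big[\frac{\eta}{2\delta}+f(\delta)\Big]\to0 . \tag{16}
$$

In the bases used for Eq. (3),

$$
T_{ij}-\langle T_{ij}\rangle_0=\sum_\alpha s_\alpha\big(e^\dagger_{i\alpha}e_{j\alpha}-h^\dagger_{j\alpha}h_{i\alpha}+h_{i\alpha}e_{j\alpha}\big)+P^\dagger,\qquad P=\sum_\alpha s_\alpha h_{j\alpha}e_{i\alpha}.
$$

Every term in the sum and in $P$ ends with an annihilator, and can be estimated by the Schwarz inequality. The coefficient matrix of $P$ has rank at most $2N$ and norm at most $t$. Hence $[P,P^\dagger]\le2Nt^2$, and $\|P^\dagger\psi\|^2\le\|P\psi\|^2+2Nt^2$. For $B_{ij}=T_{ij}/\langle T_{ij}\rangle_0$ we therefore have

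$$
\|(B_{ij}-1)\psi\|\le\frac C{c_0}\Big(\sqrt{n_i^*}+\sqrt{n_j^*}+N^{-1/2}\Big). \tag{17}
$$

Thus $B_{ij}$ moves exactly one unit of charge, and yet on a typical bond it hardly changes the ground state. We use it to spread an added charge over many sites.

Fix an integer $b$. Up to Eq. (21), constants may also depend on $b$ and $c_0$. Each site lies in a bounded number of balls of radius $b$. By Eqs. (4) and (16), there is therefore a site $o$ such that $n_j^*\to0$ and $\langle q_j^2\rangle\le CNt/U$ throughout the ball around $o$. We choose $b$ sites $j$ in this ball. Let $R_j$ be the product of the operators $B$ that carries one electron from $o$ to $j$ along a shortest path, with $R_o=1$. The $B$ are uniformly bounded, so Eq. (17) gives $\|(R_j-1)\psi\|\to0$.

The operator $A_{j\alpha}=c^\dagger_{o\alpha}R_j$ raises $q_j$ by one and leaves all other charges unchanged. We put $A_\alpha=b^{-1}\sum_jA_{j\alpha}$ and $\varepsilon_\pm=E(\pm1)-E(0)$. The variational principle for $A_\alpha\psi$ and $A_\alpha^\dagger\psi$ gives

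$$
\frac1N\sum_\alpha\Big(\varepsilon_+\langle A_\alpha^\dagger A_\alpha\rangle+\varepsilon_-\langle A_\alpha A_\alpha^\dagger\rangle\Big)\le\frac1N\sum_\alpha\big\langle[A_\alpha^\dagger,[H,A_\alpha]]\big\rangle . \tag{18}
$$

The commutators of $B_{ij}$ with another $B$, with $c_{o\alpha}$, and with $q_o/N$ all have norm $O(1/N)$. Hence, in operator norm,

$$
\begin{aligned}
\frac1N\sum_\alpha A^\dagger_{k\alpha}A_{j\alpha}&=\Big(1-\frac{q_o}N\Big)R_k^\dagger R_j+O(1/N),\\
\frac1N\sum_\alpha A_{j\alpha}A^\dagger_{k\alpha}&=\Big(1+\frac{q_o}N\Big)R_k^\dagger R_j+O(1/N).
\end{aligned}\tag{19}
$$

Both expectation values tend to 1. We may assume $E_g\ge0$, and then $|\varepsilon_\pm|\le(U+w)/2$ by Eq. (5). The left side of Eq. (18) is thus $E_g+o(U)$.

On the right side, the hopping contributes at most $Ct$, because $[T,B_{ij}]$ and $[T,c^\dagger_{o\alpha}]$ have norm at most $Ct$. For the interaction $V=H-T$ we have $[V,A_{j\alpha}]=UA_{j\alpha}(q_j+\frac12)$, and so

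$$
[A_{k\alpha}^\dagger,[V,A_{j\alpha}]]=U[A^\dagger_{k\alpha},A_{j\alpha}](q_j+\tfrac12)+U\delta_{jk}A_{j\alpha}A^\dagger_{j\alpha}. \tag{20}
$$

By Eq. (19), the first term contributes at most $C(U/N)(1+\|q_o\psi\|)(1+\max_j\|q_j\psi\|)\le Ct$. The second is present for only $b$ of the $b^2$ pairs $(j,k)$, and contributes $U/b+o(U)$. Therefore $\limsup E_g/U\le1/b$. Since $b$ is arbitrary, under the conditions (14),

$$
\frac{\max(E_g,0)}U\to0\qquad\text{when }M\to\infty,\quad \frac Ut\to\infty,\quad\frac U{Nt}\to0 . \tag{21}
$$

The conditions (14) imply $c_0t\le W\le2zt$, so $t$ may be replaced by $W$ here. At $U=\lambda\sqrt N\,W$ the estimate of Ref. [1] predicts $E_g/U=1-1/\lambda$. Equation (21) shows that the ratio instead tends to zero, however large the fixed number $\lambda$ is. Equations (9) and (21) together place the opening of a gap of order $U$ at $U\sim NW$.

To obtain a sharp transition, we turn to the hypercubic lattice with flux $\pi$ in $d\ge2$, whose square-lattice version has been simulated for $N=2$ [12]. We take a torus whose side $\ell\ge4$ is a power of 2. The hopping is intraband, with a real $M\times M$ matrix $\hat t$ whose bond elements are $\pm t$. Their product is negative around each *basic loop*, by which we mean a plaquette or a straight line around the torus. This fixes $\hat t$ up to a gauge transformation.

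The levels are $\pm2t(\sum_\nu\cos^2k_\nu)^{1/2}$, with each $k_\nu$ an odd multiple of $\pi/\ell$. None is zero, and the last condition in Eq. (14) holds. Let $S^0=-{\rm sgn}\,\hat t$. By symmetry, $\hat t_{ij}S^0_{ij}=-ts_0$ is the same on all bonds. Since ${\rm Tr}|\hat t|\ge{\rm Tr}\,\hat t^2/\|\hat t\|$, we have $s_0\ge1/z$.

Equation (10) now depends on $\chi$ only through its average over the $2N$ spin orbitals, which we write as $(1+S)/2$. With $u=U/N$, the quantity $\Omega_R(0)/N$ is the minimum of

$$
F(S,\Phi)=\frac u2\sum_i\langle L_i^2\rangle_\Phi+\sum_{ij}\hat t_{ij}S_{ij}G_{ij},\qquad G_{ij}=\langle e^{i(\theta_i-\theta_j)}\rangle_\Phi, \tag{22}
$$

over Hermitian $S$ with $\|S\|\le1$. The condition $S_{ii}=0$ can be ignored, because deleting all elements within a sublattice neither changes $F$ nor increases $\|S\|$. In a minimizer, $\Phi$ is the positive ground state of a Schrödinger operator. We show that for small $u$ some minimizer has strong, unfrustrated couplings $g_{ij}=-\hat t_{ij}S_{ij}$.

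The trial state used for Eq. (15) gives $\min F\le-{\rm Tr}|\hat t|+CM\sqrt{ut}$ for $u\le t$. The matrix $\Gamma_{ij}=S_{ij}G_{ij}$ is an average of unitary transforms of $S$, so $\|\Gamma\|\le1$. In the eigenbasis of $\hat t$, the numbers $\pi_k=1+{\rm sgn}(\epsilon_k)\Gamma_{kk}$ lie in $[0,2]$. For any minimizer they satisfy $\sum_k|\epsilon_k|\pi_k\le CM\sqrt{ut}$. Summing over all matrix elements, we get

$$
\sum_{i,j}\big(|S_{ij}|-|S^0_{ij}|\big)^2\le\sum_{i,j}\big\langle|e^{i(\theta_i-\theta_j)}S_{ij}-S^0_{ij}|^2\big\rangle_\Phi\le2\sum_k\pi_k\le M\Big[\frac{C}{\delta}\sqrt{\frac ut}+4f(\delta)\Big]. \tag{23}
$$

To control every individual bond, we use reflections, following Lieb's treatment of the flux phase [13]. We cut the torus into equal halves by two parallel planes that bisect bonds, and label each right site $\bar i$ by its mirror image $i$. We can choose a gauge in which the right block of $\hat t$ is minus the left block and all cut bonds have hopping $-t$, since this gives the required sign on every basic loop. The $g_{ij}$ are gauge invariant. From a minimizing $S$ we form

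$$
S=\begin{pmatrix}S_L&Y\\Y^\dagger&S_R\end{pmatrix}\ \longrightarrow\ S^{(L)}=\begin{pmatrix}S_L&X_L\\X_L&-S_L\end{pmatrix},\quad S^{(R)}=\begin{pmatrix}-S_R&X_R\\X_R&S_R\end{pmatrix}, \tag{24}
$$

with $X_{L,R}=(1-S_{L,R}^2)^{1/2}$. Both new matrices square to one.

We also regard $\Phi$ as a real integral kernel between the two halves, and put $\Phi^{(L)}=(\Phi\Phi^{T})^{1/2}$ and $\Phi^{(R)}=(\Phi^{T}\Phi)^{1/2}$. On each half, $\Phi^{(L)}$ has the reduced density matrix that $\Phi$ has on the left. Thus $(S^{(L)},\Phi^{(L)})$ contains the energy of the left half twice, and likewise for $R$. On a cut bond we have

$$
|Y_{ii}|^2\le(X_L)_{ii}(X_R)_{ii},\qquad|G_{i\bar i}|^2\le G^{(L)}_{i\bar i}G^{(R)}_{i\bar i}, \tag{25}
$$

where all factors on the right are nonnegative. For the first inequality, the polar decomposition gives $|Y_{ii}|^2\le|Y^\dagger|_{ii}|Y|_{ii}$. Furthermore, $S^2\le1$ and the operator monotonicity of the square root give $|Y^\dagger|\le X_L$ and $|Y|\le X_R$. The second is the Kennedy–Lieb–Shastry inequality [14],

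$$
|{\rm Tr}\,\Phi^\dagger A\Phi A^\dagger|^2\le{\rm Tr}\big(|\Phi^\dagger|A|\Phi^\dagger|A^\dagger\big)\,{\rm Tr}\big(|\Phi|A|\Phi|A^\dagger\big),
$$

with $A=e^{i\theta_i}$. It holds for Hilbert–Schmidt $\Phi$ and bounded $A$ [15]. By Eq. (25) and the inequality between the arithmetic and geometric means, the average of $F$ for the two reflected pairs is at most $F(S,\Phi)$. Both are therefore minimizers.

This has two consequences. First, take any bond of any minimizer, and a cube of $2^d$ sites containing it. Reflecting in a plane next to the cube doubles it, and repeated doubling fills the torus. We obtain a minimizer in which $M/2^d$ bonds have the original value of $|S_{ij}|$. We apply Eq. (23), choosing first $\delta$ small, and then $u$ small and $\ell$ large. It follows that $|g_{ij}|\ge ts_0/2$ on every bond of every minimizer.

Second, we count loops as in Ref. [16]. Call a basic loop good if the product of the $g_{ij}$ around it is positive, and choose a minimizer with the largest number of good loops. After a reflection, all basic loops that cross the cut are good. If any loop were bad, a cut through it would give two minimizers with, on average, more good loops. Hence all basic loops are good. They generate all cycles of the torus, so a shift of the angles makes every $g_{ij}$ positive.

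For this minimizer the rotor Hamiltonian is $\frac u2\sum_iL_i^2-\sum_{\langle ij\rangle}2g_{ij}\cos(\theta_i-\theta_j)$, with all $2g_{ij}\ge t/z$. We use two published results about its ground state. By Ginibre's inequality, $\langle\cos(\theta_i-\theta_j)\rangle$ does not decrease when a nonnegative coupling is increased [17]. For a uniform coupling $J$ in $d\ge2$ with $J/u$ large enough, there is long-range order on large even tori [15]. Hence there are constants $u_0>0$ and $\sigma>0$, with $u_0/t$ and $\sigma$ depending only on $d$, such that for $u\le u_0$ and large $\ell$

$$
\langle|\Sigma|^2\rangle_\Phi\ge\sigma M^2,\qquad\Sigma=\sum_je^{i\theta_j}. \tag{26}
$$

Long-range order is known to exclude a charge gap [18]. We need a version at finite doping. For $Q\ne0$ let $\varphi=|\Sigma|(\Sigma/|\Sigma|)^Q$. The state $\varphi\Phi$ has $\sum_iL_i=Q$, and $|\partial\varphi/\partial\theta_j|\le|Q|$. Its excitation energy in $H_R$ at $\mu=0$ is

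$$
\frac U2\,\frac{\langle|\nabla\varphi|^2\rangle_\Phi}{\langle|\varphi|^2\rangle_\Phi}\le\frac{UQ^2}{2\sigma M}.
$$

We choose the integer $Q$ closest to $\sigma M\mu/U$ and use Eq. (13). For $t\le U\le u_0N$, $|\mu|\le U/2$ and all sufficiently large tori, the electron model then obeys

$$
\frac{\Omega(\mu)-\Omega(0)}M\le-\frac{\sigma\mu^2}{2U}+Ct\sqrt{N\ln N}. \tag{27}
$$

By particle–hole symmetry the plateau is centered at $\mu=0$, and on it the left side vanishes. Since also $\Delta\le U+w$, we get $\Delta\le C\sqrt{Ut}\,(N\ln N)^{1/4}$. We combine this with Eq. (9), and let first $M\to\infty$ and then $N\to\infty$ at fixed $u=U/N$:

$$
\frac\Delta N\to0\quad\text{for }0<u\le u_0,\qquad\liminf\frac\Delta N>0\quad\text{for }u\ge(4z+\tfrac12)\,t . \tag{28}
$$

Because Eq. (27) bounds the energy per site, Eq. (28) also holds for the plateau of the density in the infinite system. The rescaled gap thus opens at a finite, nonzero value of $U/N$.

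These results have limits. Equations (21) and (28) exclude a gap on the scale of $U$, but they do not prove metallic behavior at fixed $N$. A much smaller gap, due for instance to Fermi-surface nesting, remains possible. For the fcc lattice we have determined the scale on which the Mott gap opens, but not that the opening becomes sharp. There is no conflict with the $\sqrt N$ scale of Ref. [4], which marks the existence of an insulating solution that need not be the ground state.

For A$_3$C$_{60}$ we have $N=3$ and $z=12$. Equation (9) then proves that the model of Ref. [1] is insulating for $U\ge6.6\,w$, for every arrangement of molecular orientations. This is well above the physical range, so it does not decide the state of the real compounds. Nor does the asymptotic result (21) contradict the Monte Carlo value $U_c/W\approx2.5$ of Ref. [1]. It shows that the agreement with $\sqrt N$ at small degeneracy cannot be extrapolated, and that the effect of degeneracy identified there is ultimately stronger than was proposed.

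In summary, the Mott gap of the degenerate Hubbard model develops at $U\sim NW$ on the fcc lattice and on all lattices satisfying Eq. (14), with intraband or interband hopping. On any lattice, the large-$N$ energy is given by the rotor problem (10). On $\pi$-flux lattices this limit has a sharp transition at an interaction proportional to $N$.

---

[1] O. Gunnarsson, E. Koch, and R. M. Martin, Phys. Rev. B **54**, R11026 (1996).

[2] J. P. Lu, Phys. Rev. B **49**, 5687 (1994).

[3] O. Gunnarsson, E. Koch, and R. M. Martin, Phys. Rev. B **56**, 1146 (1997).

[4] S. Florens, A. Georges, G. Kotliar, and O. Parcollet, Phys. Rev. B **66**, 205102 (2002).

[5] Y. Ōno, M. Potthoff, and R. Bulla, Phys. Rev. B **67**, 035119 (2003).

[6] S. Florens and A. Georges, Phys. Rev. B **70**, 035114 (2004).

[7] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

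[8] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[9] I. Affleck and J. B. Marston, Phys. Rev. B **37**, 3774 (1988).

[10] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).

[11] E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. **44**, 725 (1965).

[12] Z. Zhou, C. Wu, and Y. Wang, arXiv:1712.08365.

[13] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).

[14] T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[15] J. Wojtkiewicz, W. Pusz, and P. Stachura, *Operator reflection positivity inequalities and their applications to interacting quantum rotors*, arXiv:1507.03079.

[16] N. Macris and B. Nachtergaele, J. Stat. Phys. **85**, 745 (1996).

[17] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970). For quantum rotors, see A. Klein and J. F. Perez, Commun. Math. Phys. **147**, 241 (1992), and T. Miyao, arXiv:1507.05355.

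[18] H. Tasaki and H. Watanabe, Phys. Rev. B **104**, L180501 (2021).
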